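\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large On the Number of Observables Needed\\[2mm] for Quantum State Observability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, for every closed $n$-level quantum control system, the least number of observables that make it observable under sequences of evolutions and Von Neumann measurements. If $c$ is the dimension of the commutant of the dynamical Lie algebra, this number is $\max\{1,\lceil (c-1)/(n-1)\rceil\}$. Almost every family of that size works, and two consecutive measurements are enough. In particular, one observable suffices exactly when $c\le n$. No controllability, irreducibility or non-resonance condition is assumed. The main step shows that the same formula gives the least number of orthonormal bases whose orbits under a connected group of unitary matrices are informationally complete.
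\end{abstract}

\section{Introduction}

Consider a closed quantum system on $V=\C^n$, $n\ge2$, whose density matrix obeys
\begin{equation}\label{sys}
i\dot\rho=[H(u(t)),\rho],
\end{equation}
with control $u$. The matrices $iH(u)$ generate the dynamical Lie algebra $\cL\subseteq u(n)$. As in \cite{DA}, we take the available evolutions to be $\rho\mapsto X\rho X^*$, with $X$ in the connected group $e^{\cL}$. We can also measure Hermitian matrices $S_1,\dots,S_r$, each given with an orthonormal eigenbasis. A measurement of $S_s$ returns $\Tr(S_s\rho)$ and replaces $\rho$ by its diagonal part $\cP_s(\rho)$ in that basis. The system is {\it observable} if any two initial states can be told apart by some sequence of evolutions and measurements.

This model, with $r=1$, was introduced by D'Alessandro \cite{DA} and extended to other measurements in \cite{DR}. The main result of \cite{DA} is a test for a given pair $(\cL,S)$: the system is observable in $k$ steps exactly when a recursively defined space $\mathcal V_k$ equals $su(n)$. Controllability is sufficient when $S$ is not scalar. The test does not say for which $\cL$ a successful $S$ exists, how many observables are needed when none does, or how large $k$ has to be.

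We answer the first two questions for every $\cL$, and the third for almost all observables. Let $c$ be the dimension of the space of complex matrices that commute with $\cL$. Theorem 6 states that {\it observability with $r\geq1$ observables is possible if and only if
\begin{equation}\label{main}
c\le r(n-1)+1,
\end{equation}
and in that case almost every $r$-tuple gives observability in two steps.} With one step, at least $c-1$ observables are needed.

Several special cases and related results are known. For $\cL=0$, (\ref{main}) is the classical count of $n+1$ measurement bases \cite{Iv}. For a fixed generator and one measurement per run, the least number of observables was studied in \cite{Jam} and recently in \cite{PGT}; see also \cite{Mer}. The closest sufficiency result is due to Kech \cite{Kech}. For the powers of one unitary matrix with a simple, non-resonant spectrum, almost every generalized measurement with $n$ outcomes is informationally complete, and fewer outcomes never are. Completeness of a projective measurement after evolution under one Hamiltonian is studied in \cite{Liu}, and under a non-resonance condition in \cite{Tran}. For an irreducible representation of a compact connected group, the projections onto coherent states span all matrices \cite{Simon}; other complete orbits are studied in \cite{DPS}. Arbitrary representations are treated in \cite{West}, where the span of the orbit is computed for a class of bases adapted to the decomposition into irreducibles. Such bases are never complete for a reducible representation. To our knowledge, the sufficiency of (\ref{main}) for general $\cL$ is new even for $r=1$, as is the reduction to two steps.

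Section 2 determines what can be learned from a single measurement. Section 3 proves the main theorem. Section 4 treats state determination and gives examples, and Section 5 discusses the hypotheses. Two constructions of bases are carried out in the appendices.

\section{Observability and completeness with a single measurement}

Let $G$ be the Zariski closure of $e^{\cL}$ in $GL(V)$. It is a connected reductive group, hence an irreducible variety, and it has the same invariant subspaces as $e^{\cL}$ in $V$ and in $\End V$. For a set $\cA$ of matrices, put
\[
\langle\cA\rangle:=\spn_{\C}\{X^*AX \mid A\in\cA,\ X\in e^{\cL}\}
=\spn_{\C}\{gAg^{-1}\mid A\in\cA,\ g\in G\}.
\]
A property is {\it generic} on an irreducible variety if it holds on a nonempty Zariski open subset. Finitely many generic properties hold simultaneously. A lower bound on the rank of a matrix of regular functions is generic as soon as it holds at one point. We use these facts throughout.

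\head{Definition 1.} The system is {\it observable in one step} if the numbers $\Tr(S_sX\rho X^*)$, for $X\in e^{\cL}$ and $1\le s\le r$, determine $\rho$. Equivalently, $\langle I,S_1,\dots,S_r\rangle=\End V$.

\head{Definition 2.} Given $r$ bases of $V$, not necessarily orthonormal, let $\cA_s$ be the algebra of matrices that are diagonal in the $s$-th basis. The bases are {\it complete} if $\langle\cA_1,\dots,\cA_r\rangle=\End V$.

\medskip
For orthonormal bases, completeness means that the outcome probabilities of a single measurement, known for all evolutions, determine the state. The following necessary conditions come from the usual count of conserved quantities (cf.\ \cite{Mer,Kech}).

\head{Proposition 1.} {\it Observability in one step implies $r\ge c-1$. The existence of $r$ complete bases implies (\ref{main}).}

\head{Proof.} Let $\cA$ be a subspace of dimension less than $c$. Some $Z\ne0$ commuting with $\cL$ satisfies $\Tr(ZA)=0$ for all $A\in\cA$, and hence for all $A\in\langle\cA\rangle$. Apply this to $\spn\{I,S_1,\dots,S_r\}$ and to $\cA_1+\dots+\cA_r$. The latter has dimension at most $r(n-1)+1$, since every $\cA_s$ contains $I$. \qed

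\subsection{Reduction to highest weight vectors}

Fix a maximal torus of $G$ and a Borel subgroup containing it. Decompose
\[
V=\bigoplus_\lambda V(\lambda),\qquad V(\lambda)=V_\lambda\otimes M_\lambda,
\]
where $V_\lambda$ is irreducible of highest weight $\lambda$ and dimension $d_\lambda$, and $\dim M_\lambda=m_\lambda$. We set $M_\lambda=0$ for all other weights. Thus
\[
n=\sum_\lambda d_\lambda m_\lambda,\qquad c=\sum_\lambda m_\lambda^2 .
\]
Identify $M_\lambda$ with the space of highest weight vectors in $V(\lambda)$, and put $M=\bigoplus M_\lambda\subseteq V$. For a weight $\omega$, let
\[
W_\omega:=\{Y\in\End M\mid YM_\lambda\subseteq M_{\lambda+\omega}\text{ for all }\lambda\}.
\]
Only finitely many $W_\omega$ are nonzero.

A {\it coherent basis} is a list of $n$ pairs $(g_i,a_i)\in G\times M$ such that the vectors $\psi_i=g_ia_i$ form a basis of $V$. With $\varphi_i$ the dual basis, define
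\begin{equation}\label{fi}
b_i:=(\varphi_i\circ g_i)|_M\in M^*,\qquad f_i(Y):=b_i(Ya_i),\quad Y\in\End M.
\end{equation}
We say that a family of linear functionals {\it separates} a space if its common kernel in that space is zero.

The simplest coherent bases are as follows. Choose a basis $e_1,\dots,e_p$ of $M$ with $e_x\in M_{\lambda(x)}$, and write $d_x=d_{\lambda(x)}$. Each $e_x$ generates an irreducible submodule of dimension $d_x$, and $V$ is their direct sum. A finite family $(g_i)$ is in {\it general position} if, for every $x$, any $d_x$ or fewer of the vectors $g_ie_x$ are independent. This is a generic property. Let $\sigma:\{1,\dots,n\}\to\{1,\dots,p\}$ have fibers of sizes $d_x$, and let the $g_i$ in each fiber be in general position. Then we obtain a coherent basis with
\begin{equation}\label{pure}
a_i=e_{\sigma(i)},\qquad b_i=e^*_{\sigma(i)},
\end{equation}
which we call {\it pure}. In particular, coherent bases form a nonempty open subset of the irreducible variety $(G\times M)^n$.

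\head{Lemma 2.} {\it If the $rn$ functionals $f_i$ of $r$ coherent bases separate each $W_\omega$, then these bases are complete.}

\head{Proof.} Let $K$ be the annihilator of $\langle\cA_1,\dots,\cA_r\rangle$ under the trace pairing. It is stable under conjugation by $G$. Suppose $K\ne0$. Fix a real linear function $\operatorname{ht}$ on the weights that is positive on positive roots. Among the pairs $(\lambda,\mu)$ for which some element of $K$ has a nonzero block $V(\lambda)\to V(\mu)$, choose one maximizing $\operatorname{ht}(\mu-\lambda)$. Put $\omega=\mu-\lambda$.

The common kernel of these blocks is a proper submodule of $V(\lambda)$, so it does not contain $M_\lambda$. The $V(\mu)$-components of the vectors $Za$, for $Z\in K$ and $a\in M_\lambda$, therefore span a nonzero space. This space is stable under the Borel subgroup, so it contains a nonzero vector of weight $\mu$. Since $K$ is spanned by weight vectors, some $Z\in K$ of weight $\omega$ is nonzero on $M_\lambda$.

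Now take any $\lambda'$ and $a\in M_{\lambda'}$. The vector $Za$ has weight $\lambda'+\omega$. If it has a nonzero component in $V(\mu')$, then $\mu'-\lambda'-\omega$ is a sum of positive roots. By maximality, this sum is empty. Hence $Za\in M_{\lambda'+\omega}$, and $Y:=Z|_M$ is a nonzero element of $W_\omega$. But $g_iZg_i^{-1}\in K$ gives
\[
f_i(Y)=\varphi_i(g_iZg_i^{-1}\psi_i)=0
\]
for every $i$, a contradiction. \qed

\head{Lemma 3.} {\it Assume (\ref{main}). For each $\omega$ there are $r$ coherent bases whose functionals $f_i$ separate $W_\omega$.}

\medskip
The proof is in Appendix A for $\omega\ne0$ and in Appendix B for $\omega=0$.

\subsection{Existence of complete bases}

\head{Theorem 4.} {\it For every $\cL\subseteq u(n)$ and $r\ge1$, the following are equivalent.
\begin{enumerate}
\item Inequality (\ref{main}) holds.
\item Some $r$-tuple of bases is complete.
\item Almost every $r$-tuple of orthonormal bases is complete.
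\end{enumerate}}

\head{Proof.} Clearly 3 implies 2, and 2 implies 1 by Proposition 1. Assume 1. By Lemma 3, separation of $W_\omega$ is a generic property of $r$ coherent bases. So some $r$-tuple separates every $W_\omega$, and it is complete by Lemma 2. Completeness is a rank condition, hence it is generic on $GL(n,\C)^r$. The connected real analytic manifold $U(n)^r$ is Zariski dense in this variety, so the incomplete tuples form a null subset of $U(n)^r$. \qed

\section{Observability with multiple measurements}

Theorem 4 concerns all the outcome probabilities, whereas the output of our system is only an expectation value. We now show that a second measurement generically makes up the difference. An experiment with evolutions $X_1,\dots,X_k$ and measurements of $S_{s_1},\dots,S_{s_k}$ has final output
\begin{equation}\label{out}
y_k=\Tr\big(S_{s_k}X_k\,\cP_{s_{k-1}}(\cdots\cP_{s_1}(X_1\rho X_1^*)\cdots)X_k^*\big).
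\end{equation}

\head{Definition 3.} The system is {\it observable in $k$ steps} if the outputs (\ref{out}) of all such experiments determine $\rho$.

\medskip
Define
\[
\cO_1:=\langle I,S_1,\dots,S_r\rangle,\qquad
\cO_{k+1}:=\langle\cP_1(\cO_k),\dots,\cP_r(\cO_k)\rangle .
\]
Each $\cP_s$ is self-adjoint for the trace pairing. Thus $y_k=\Tr(F\rho)$ for matrices $F$ that, together with $I$, span $\cO_k$. Observability in $k$ steps therefore means $\cO_k=\End V$. For $r=1$ this is the criterion of \cite[Theorem 6]{DA}. The spaces $\cO_k$ increase with $k$, because $\cP_s(S_s)=S_s$, and
\begin{equation}\label{incl}
\cO_k\subseteq\langle\cA_1,\dots,\cA_r\rangle\quad\text{for all }k,
\end{equation}
where $\cA_s$ is the range of $\cP_s$.

We need a special case of a lemma of Helton, Rosenthal and Wang \cite{HRW}, for which we include a proof.

\head{Lemma 5.} {\it Let $\mathcal N\subseteq\End\C^q$ be a subspace with $I\in\mathcal N$ and $\dim\mathcal N\ge q$. In some basis, the map $\mathcal N\to\C^q$ that takes the diagonal is onto.}

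\head{Proof.} Let $\Omega$ be the open set of bases in which this map has maximal rank, and suppose the rank is less than $q$. The kernels form a nonzero vector bundle over $\Omega$. For $i\ne j$, let $\Omega_{ij}$ be the open subset where some kernel element has a nonzero $(i,j)$ entry. One of these sets is nonempty, hence all are, by permuting the basis. Work in a basis belonging to all of them.

There is a diagonal $D\ne0$ with $\Tr(DZ)=0$ on $\mathcal N$. Let $Z$ be in the kernel and let $A$ be any matrix. There is a smooth curve $Z(t)\in\mathcal N$, with $Z(0)=Z$, such that $e^{-tA}Z(t)e^{tA}$ has zero diagonal. Differentiation gives $\Tr(D[Z,A])=0$. Thus $D$ commutes with the whole kernel, and the choice of basis forces $D$ to be scalar. This contradicts $\Tr(DI)=0$. \qed

\head{Theorem 6.} {\it For every $\cL\subseteq u(n)$ and $r\ge1$, the following are equivalent.
\begin{enumerate}
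\item $c\le r(n-1)+1$.
\item For some $S_1,\dots,S_r$ and some $k$, the system is observable in $k$ steps.
\item For all $(S_1,\dots,S_r)$ in an open set of full Lebesgue measure, the system is observable in two steps.
\end{enumerate}
The least number of observables giving observability is therefore
\[
r_*=\max\Big\{1,\Big\lceil\frac{c-1}{n-1}\Big\rceil\Big\}.
\]}

\head{Proof.} Clearly 3 implies 2, and 2 implies 1 by (\ref{incl}) and Proposition 1. Assume 1. We first allow arbitrary complex eigenbases and eigenvalues, so that the parameters range over the irreducible variety $(GL(n,\C)\times\C^n)^r$. We claim that generically
\begin{equation}\label{onto}
\cP_s(\cO_1)=\cA_s,\qquad s=1,\dots,r.
\end{equation}
These are rank conditions. By symmetry it suffices to find one parameter value at which the condition with $s=1$ holds.

Take a generic vector $\psi$ and a generic covector $\varphi$, scaled so that $\varphi(\psi)=1$. Put $S_1=\psi\varphi$ and $Q=I-S_1$, and let $S_2,\dots,S_r$ be generic matrices. It is enough to prove
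\begin{equation}\label{dim}
\dim Q\cO_1Q\ge n-1.
\end{equation}
Indeed, Lemma 5 then gives a basis of $\ker\varphi$ in which $Q\cO_1Q$ has every diagonal. Together with $\psi$, it forms an eigenbasis of $S_1$. Since $S_1\in\cO_1$ supplies the remaining diagonal entry, $\cP_1(\cO_1)=\cA_1$.

The orbits $G\psi$ and $\varphi G$ both span spaces of dimension
\[
\kappa:=\sum_\lambda d_\lambda\min(d_\lambda,m_\lambda).
\]
So the coordinates of $Qg\psi$ and of $\varphi g^{-1}Q$ span spaces $\mathcal F_1,\mathcal F_2$ of regular functions on $G$, each of dimension $\kappa-1$. The entries of $QgS_1g^{-1}Q$ span the image of the multiplication map on $\mathcal F_1\otimes\mathcal F_2$. Since $G$ is irreducible, the kernel of this map contains no nonzero decomposable tensor. For $\kappa\ge2$, the decomposable tensors form a projective variety of dimension $2\kappa-4$, so the kernel has codimension at least $2\kappa-3$ (Hopf's lemma). The values of a matrix function and its entries span spaces of equal dimension. Hence
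\begin{equation}\label{hopf}
\dim Q\langle S_1\rangle Q\ge\max(2\kappa-3,0)\ge\kappa-1.
\end{equation}

{\it Case $r=1$.} Summing $2d\min(d,m)\ge2dm-m^2+\min(d,m)^2$ over the isotypic components gives
\[
2\kappa\ge n+(n-c)+\sum_\lambda\min(d_\lambda,m_\lambda)^2\ge n+2 .
\]
The last inequality could fail only if $c=n$ and there were a single component, with $\min(d,m)=1$. That would force $d=m=n=1$. Now (\ref{hopf}) gives (\ref{dim}).

{\it Case $r\ge2$.} Summing $r^2d\min(d,m)\ge2rdm-m^2$ gives $r^2\kappa\ge2rn-c>rn$. Hence $\kappa\ge(n+1)/r$. Put
\[
w(j):=\dim Q\langle I,S_1,Z_1,\dots,Z_j\rangle Q
\]
for generic matrices $Z_1,\dots,Z_j$. The dimension of a sum of subspaces is submodular and the $Z_i$ are interchangeable, so $w$ is concave. By Theorem 4, $I$ and $r(n-1)$ suitable matrices generate $\End V$ as a $G$-module. Thus $w(r(n-1))=(n-1)^2$. By (\ref{hopf}),
\[
w(0)\ge w_0:=\frac{n+1}{r}-1,\qquad\text{where } w_0\le\frac{n-1}{r}.
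\]
With $\theta=(r-1)/(r(n-1))$, concavity yields
\[
w(r-1)\ge w_0+\theta(n-1)^2-\theta w_0\ge n-2+\frac2r-\frac{r-1}{r^2}>n-2 .
\]
This is (\ref{dim}), and the claim is proved.

Completeness is also generic, by Theorem 4. Together with (\ref{onto}), it gives $\cO_2=\End V$ generically. This equality then holds almost everywhere on the Zariski dense, connected real manifold $(U(n)\times\mathbb R^n)^r$. Where the eigenvalues are simple, the map from this manifold to tuples of Hermitian matrices is a submersion, and $\cO_2$ depends only on the image point. So almost every Hermitian tuple gives observability in two steps. Finally, the condition is open among tuples with simple spectra. \qed

\section{Initial state determination}

A single run reveals at most $n-1$ parameters of the initial state \cite[Section 4]{DA}, so the state has to be prepared repeatedly. By Theorem 6, each run needs only two measurements.

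\head{Corollary 7.} {\it Assume (\ref{main}). For almost every $(S_1,\dots,S_r)$, there are $n^2-1$ two-step experiments whose final outputs determine $\rho$ by linear inversion. If $r=1$, almost every choice of $n^2-1$ pairs of evolutions has this property.}

\head{Proof.} Since $\cO_2=\End V$, we can extend $F_0=I$ to a basis $(F_l)$ of $\End V$ by matrices of the form $X_1^*\cP_s(X_2^*S_tX_2)X_1$. Let $(F^l)$ be the dual basis for the trace pairing. Then
\[
\rho=F^0+\sum_{l\ge1}\Tr(F_l\rho)F^l,
\]
and the coefficients are the outputs. For $r=1$, the determinant of $(F_l)$ is a nonzero real analytic function on the connected group $(e^{\cL})^{2(n^2-1)}$. \qed

\head{Example (Ising coupling).} For two spins, let $H=\sigma_z\otimes\sigma_z+u(t)\,\sigma_x\otimes{\bf 1}$. This system is shown in \cite{DA} to be unobservable in one step from the total magnetization. Here $\cL\cong su(2)$ acts as two copies of spin $\frac12$, so $c=n=4$. One-step observability requires at least three observables, whichever are chosen. In two steps, almost every single observable suffices.

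\head{Example (collective rotations).} For $N$ spins $\frac12$ that can only be rotated together, $n=2^N$ and $c=\frac1{N+1}\binom{2N}{N}$. For $N=4$, $c=14$, so one observable suffices in two steps, against at least thirteen in one step. For $N=5$, $c=42$ and $r_*=2$.

\head{Example (no control).} If $\cL=\spn\{iH\}$, the $m_\lambda$ are the multiplicities of the energy levels. One observable suffices exactly when the spectrum is simple. Coincidences among the energy gaps do not affect $r_*$.

\head{Example (control of a subsystem).} If $\cL=su(d)\otimes I_m$ acts on $\C^d\otimes\C^m$, then $c=m^2$. The joint state can be observed through one joint observable exactly when $m\le d$.

\section{Discussion and conclusion}

For generic observables, the only obstruction to observability is the number of conserved quantities. The recursive test of \cite{DA} is then replaced by the computation of $c$, that is, by solving the linear equations $[Z,H(u)]=0$. The number of steps in Theorem 6 cannot be lowered whenever $r<c-1$.

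Neither genericity nor connectedness can be dropped. For a spin $j\ge1$ under rotations we have $c=1$, but $S=J_z$ gives $\cO_k=\spn\{I,J_x,J_y,J_z\}$ for all $k$. The finite group generated by $\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})$, with $\zeta=e^{2\pi i/n}$, has $c=n$. It produces at most $n$ bases from a given one, which is too few for completeness.

Like the main results of \cite{DA}, ours concern measurements with rank one projections. We have not treated L\"uders measurements that preserve coherence inside degenerate eigenspaces, nor the sensitivity of the reconstruction to noise.

\section*{Appendix A: Proof of Lemma 3 for $\omega\ne0$}

Put $m=\max m_\lambda$. For $1\le u\le p$, let $N(u)=\{v\mid\lambda(v)=\lambda(u)+\omega\}$ and $h_u=|N(u)|$. Then $u\notin N(u)$, and $Y\in W_\omega$ means that $Ye_u\in\spn\{e_v\mid v\in N(u)\}$ for all $u$. We have
\begin{equation}\label{slack}
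\sum_uh_u=c-\frac12\sum_\lambda(m_\lambda-m_{\lambda+\omega})^2\le c-m,
\end{equation}
because along some line $\lambda+\mathbb Z\omega$ the multiplicities rise from $0$ to $m$ and return to $0$.

\head{Step 1: distributing the unknowns among the bases.} Some $h_u$ is zero. Number the $e_u$ so that $h_1=0$ and the indices with $h_u<rd_u$ precede the others. Put $E_x=\sum_{u\le x}h_u$ and $D_x=\sum_{u\le x}d_u$. Then
\begin{equation}\label{partial}
E_x+\min(x,m)\le r(D_x-1)+1 .
\end{equation}
Indeed, if $h_x<rd_x$, then $E_x\le r(D_x-d_1)-(x-1)$. Otherwise (\ref{slack}) gives $E_x\le c-m-r(n-D_x)$, and we apply (\ref{main}).

List the pairs $(u,v)$, $v\in N(u)$, lexicographically, and color them cyclically with $1,\dots,r$. Let $E_x^s$ count the pairs of color $s$ with $u\le x$. Let $N_s(u)$ be the set of $v$ for which $(u,v)$ has color $s$. Among $q$ consecutive pairs, at most $\lceil q/r\rceil$ have a given color. Thus, for all $s,u,x$,
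\begin{equation}\label{hall}
E_x^s+|N_s(u)\cap[1,x]|\le\Big\lceil\frac{E_x}{r}\Big\rceil+\Big\lceil\frac{\min(x,m)}{r}\Big\rceil\le D_x .
\end{equation}
The last step holds because, by (\ref{partial}), the middle expression is an integer not exceeding $D_x+1-1/r$.

\head{Step 2: a triangular family.} Give $|N_s(u)|$ of the $n$ indices of the $s$-th basis the {\it type} $u$, for each $u$. Give the remaining $n-E_p^s\ge0$ indices the type $p+1$. Require $a_i\in\spn\{e_x\mid x\le\text{type of }i\}$, and leave the $g_i$ free. This parameter space is irreducible. For each $u$, consider the open condition
\begin{quote}
$(*_u)$ all $r$ lists are bases, and the $h_u$ covectors $b_i$ of type $u$ separate $\spn\{e_v\mid v\in N(u)\}$.
\end{quote}
Suppose each $(*_u)$ holds somewhere. At a generic point they all hold, and each $a_i$ of type $u\le p$ has a nonzero $e_u$-coefficient. Given $0\ne Y\in W_\omega$, let $u$ be least with $Ye_u\ne0$. For $i$ of type $u$, $f_i(Y)$ is a nonzero multiple of $b_i(Ye_u)$. By $(*_u)$, one of these numbers is nonzero. So it remains to satisfy $(*_u)$ for each fixed $u$.

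\head{Step 3: a point satisfying $(*_u)$.} Work in the $s$-th basis. Create $d_x$ places labeled $x$, for every $x$, and reserve one place with each label in $N_s(u)$. Assign the indices to distinct places in order of increasing type, according to these rules:
\begin{itemize}
\item each index receives a label not exceeding its type;
\item indices of type at most $u$ avoid the reserved places;
\item the first index of type $u$, if there is one, receives the label $u$.
\end{itemize}
The first two rules can always be met, by (\ref{hall}). The third can be met because places labeled $u$ are unreserved and still unused at that stage. Let $\sigma(i)$ be the label of $i$. All $n$ places are filled, so the reserved ones hold indices of type greater than $u$.

There is a bijection $i\mapsto v(i)$ from the indices of type $u$ onto $N_s(u)$ with $v(i)\ne\sigma(i)$. This follows from Hall's marriage theorem, since each index excludes at most one value and the first excludes none. Let $j(i)$ be the index in the reserved place labeled $v(i)$.

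Choose the group elements in general position, and then replace $g_{j(i)}$ by $g_i$ for each $i$ of type $u$. Since $i$ and $j(i)$ lie in different fibers of $\sigma$, (\ref{pure}) still gives a pure basis. Now change $a_{j(i)}$ to
\[
e_{v(i)}-\tau e_{\sigma(i)},\qquad \tau\in\C .
\]
This respects the types, since $\sigma(i)\le u$. It replaces $\psi_{j(i)}$ by $\psi_{j(i)}-\tau\psi_i$, and hence $\varphi_i$ by $\varphi_i+\tau\varphi_{j(i)}$. Therefore
\[
b_i=e^*_{\sigma(i)}+\tau e^*_{v(i)} .
\]
Do this in all $r$ bases. The labels $v(i)$ then run once through $N(u)$, so $(*_u)$ holds for large $\tau$. \qed

\section*{Appendix B: Proof of Lemma 3 for $\omega=0$}

Identify $W_0=\bigoplus\End M_\lambda$ with the commutant of $G$ in $\End V$. Then $f_i(Y)=\varphi_i(Y\psi_i)$. We begin with two extreme cases, in which we allow any $n\ge1$ and do not assume (\ref{main}).

\head{Lemma 8.} {\it Take $r$ generic coherent bases.

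\noindent (a) If $m_\lambda<rd_\lambda$ for all components, the $f_i$ separate $W_0$.

\noindent (b) If $m_\lambda\ge rd_\lambda$ for all components, the $f_i$ have rank at least $r(n-1)+1$ on $W_0$.}

\head{Proof.} If $p=1$, then $W_0=\C I$, and in case (b) $n=1$. Both statements are then clear, so let $p\ge2$.

Take generic $g_1,\dots,g_n$ and $a_1,\dots,a_{n-1}$. The vectors $\psi_1,\dots,\psi_{n-1}$ span a hyperplane $H=\ker\varphi$. Let $H_i$ be their span with $\psi_i$ omitted. The set $GM$ spans $V$, and each $gM$ has codimension at most $n-2$. Genericity therefore gives
\[
H_i+g_iM=V=H_i+g_nM,\qquad i<n.
\]
By the first equality, varying $a_i$ moves $\psi_i$ transversally to $H$. The map from the parameters to the hyperplane $H$ is thus a submersion, and we may take $\varphi$ generic. By the second equality, $g_nM\cap H$ has dimension $p-1$ and $g_nM\cap H_i$ has dimension $p-2$. So $g_nM$ contains a vector $\sum_{i<n}z_i\psi_i$ with all $z_i\ne0$, as well as a vector $\xi$ with $\varphi(\xi)=1$.

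For $\varepsilon\ne0$, the choice $\psi_n=\sum z_i\psi_i+\varepsilon\xi$ completes a coherent basis. As $\varepsilon\to0$,
\[
\varepsilon f_i(Y)\to-z_i\varphi(Y\psi_i)\quad(i<n),\qquad\text{while}\quad\sum_{i\le n}f_i(Y)=\Tr Y.
\]
Do this for each basis, with generic covectors $\varphi^{(1)},\dots,\varphi^{(r)}$. By semicontinuity, the generic rank of the $f_i$ is at least the codimension in $W_0$ of
\[
K_0=\{Y\in W_0\mid\Tr Y=0,\ \varphi^{(s)}Y=t_s\varphi^{(s)}\text{ for some }t_1,\dots,t_r\in\C\}.
\]
View the $\lambda$-component of $\varphi^{(s)}$ as a map $V_\lambda\to M_\lambda^*$. Its image $L_{s\lambda}$ is a generic subspace of dimension $l_\lambda=\min(d_\lambda,m_\lambda)$. The equation $\varphi^{(s)}Y=t_s\varphi^{(s)}$ says that the transpose of $Y$ acts as $t_s$ on every $L_{s\lambda}$.

(a) Suppose exactly $q<r$ of the $t_s$ equal $t_1$, and fix $\lambda$. The sum of the corresponding $L_{s\lambda}$ meets the sum of the others trivially. Hence
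\[
\min(m_\lambda,ql_\lambda)+\min(m_\lambda,(r-q)l_\lambda)\le m_\lambda .
\]
This is impossible, since $r\ge2$ and therefore $rl_\lambda>m_\lambda$. So all $t_s$ coincide. The $L_{s\lambda}$ span $M_\lambda^*$, so $Y$ is scalar, and $K_0=0$.

(b) The equations $\varphi^{(s)}Y=0$ impose $\sum rd_\lambda m_\lambda=rn$ independent conditions. Allowing arbitrary $t_s$ removes at most $r$ of them. The trace condition adds one, since $I$ satisfies all the others. \qed

Now assume (\ref{main}). Write $V=U\oplus U'$, where $U$ is the sum of the components with $m_\lambda<rd_\lambda$ and $U'$ is the sum of the rest. If either is zero, Lemma 8 finishes the proof. Otherwise let $\nu,\nu'$ be their dimensions. Split $M=M_U\oplus M'$ and $W_0=C\oplus C'$ accordingly, and put $\gamma=\dim C$. The plan is to use the functionals not needed for $C$ to make up the deficit on $C'$.

\head{Step 1: block triangular bases.} Fix $r$ generic coherent bases $(g_j,a'_j)$ of $U'$, with associated $\psi'_j,\varphi'_j,b'_j,f'_j$. We may assume that the $g_j$ are in general position for $V$. By (\ref{pure}), we may also assume that the $b'_j$ of each single basis span $M'^*$. Let $K\subseteq C'$ be the common kernel of the $f'_j$. Lemma 8(b) and (\ref{main}) give
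\begin{equation}\label{deficit}
\dim K\le c-\gamma-r(\nu'-1)-1\le r\nu-\gamma .
\end{equation}
Our parameters are now $r$ coherent bases $(g_i,a_i)$ of $U$, together with vectors $\ell_j\in M_U$. They range over an irreducible variety. The vectors
\[
\psi_i=g_ia_i,\qquad\psi_j=g_j(a'_j+\ell_j)
\]
form $r$ coherent bases of $V$, and $f_j=f'_j$ on $C'$.

By Lemma 8(a), there is a set $J_1$ of $\gamma$ indices $i$ whose $f_i$ generically separate $C$. By (\ref{deficit}), we can choose a set $J_2$ of $\dim K$ further indices $i$. For $i\in J_2$, put
\[
R_i:=\{Y\mapsto b_i(Y\alpha)\mid\alpha\in M'\}\subseteq K^* .
\]

\head{Step 2: a rank inequality.} We claim that generically
\begin{equation}\label{rado}
\dim\sum_{i\in J}R_i\ge|J|\qquad\text{for all }J\subseteq J_2 .
\end{equation}
It suffices to find one suitable point for each $J=\{i_1,\dots,i_q\}$. Start from $K^{(0)}=K$. While $l\le q$ and $K^{(l-1)}\ne0$, choose $j_l$ in the same basis as $i_l$ such that
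\[
K^{(l)}:=\{Y\in K^{(l-1)}\mid b'_{j_l}Y=0\}\ne K^{(l-1)} .
\]
This is possible because the $b'_j$ of that basis span $M'^*$. The $j_l$ are necessarily distinct. Since $q\le\dim K$, the last space obtained has codimension at least $q$ in $K$.

Set $g_{i_l}=g_{j_l}$ for the chosen pairs, and complete these choices to pure bases of $U$. Put $\ell_{j_l}=-a_{i_l}$, and let all other $\ell_j$ be zero. Then $\psi_{j_l}=\psi'_{j_l}-\psi_{i_l}$, so $\varphi_{i_l}$ restricts to $\varphi'_{j_l}$ on $U'$. Hence $b_{i_l}$ restricts to $b'_{j_l}$ on $M'$, which gives (\ref{rado}) for this $J$.

\head{Step 3: perturbation.} Fix a generic point. Rado's theorem \cite{Rado} states that a finite family of subspaces satisfying (\ref{rado}) has linearly independent representatives, one from each subspace. So there are $\alpha_i\in M'$, $i\in J_2$, such that the functionals $Y\mapsto b_i(Y\alpha_i)$ separate $K$. Replace $a_i$ by $a_i+\varepsilon\alpha_i$ for $i\in J_2$, with $\varepsilon\ne0$ small.

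For $i\in J_1$, the vector $\psi_i$ still lies in $U$. The perturbed $f_i$, $i\in J_1$, therefore vanish on $C'$, and they still separate $C$. Their common kernel in $W_0$ is exactly $C'$. On $C'$, as $\varepsilon\to0$,
\[
f_j\to f'_j,\qquad\varepsilon^{-1}f_i(Y)\to b_i(Y\alpha_i)\quad(i\in J_2).
\]
These limits separate $C'$, and so do the perturbed functionals for small $\varepsilon\ne0$. The perturbed bases thus separate $W_0$. \qed

\end{document}
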